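\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}

\title{The worst-case null tail of the likelihood ratio test\\ for a variance component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The restricted likelihood ratio statistic for a variance component is usually referred to the mixture $\frac12\chi^2_0+\frac12\chi^2_1$, although its null distribution depends on the design. We determine its worst-case tail over all designs and sample sizes. The probability of exceeding $x$ is never more than $e^{-x/2}$. Among designs with at least $d$ degrees of freedom for error, its supremum is asymptotic, as $x\to\infty$ and uniformly in $d$, to an explicit lower tail probability of $\chi^2_d$. Consequently the usual mixture is valid to first order in the tail, for all such designs, if and only if $d/x\to\infty$. This includes every design with known error variance. We also obtain likelihood ratio confidence sets with finite sample coverage, without simulation or sample splitting.
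\end{abstract}

\section{Introduction}
\label{sec:intro}
Suppose that a response vector follows the linear mixed model
\begin{equation}\label{eq:model}
y\sim N\big(X\beta,\ \sigma^2(I+\lambda K)\big),
\end{equation}
where $X$ is a matrix of fixed effects, $K$ is a known positive semidefinite matrix and $\lambda\ge0$ is an unknown variance ratio. Depending on $K$, the hypothesis $\lambda=0$ says that there is no cluster effect, that a trait is not heritable, or that a penalized spline reduces to a polynomial. The version with $\sigma^2$ known arises in meta-analysis and small area estimation.

A standard test of $\lambda=0$ rejects when the restricted likelihood ratio statistic $R$ is large. Its p-value is commonly read from $\frac12\chi_0^2+\frac12\chi_1^2$, which is the limit law when the data consist of many independent replicates. A general matrix $K$ has no such structure. The likelihood may have several local maxima, and a few eigenvalues may carry most of the information however large the sample is. Moreover, a scan over many traits or gene sets uses the approximation far into its tail.

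Our aim is to find out how large $\Pp(R>x)$ can be under the null when nothing is assumed about $K$ beyond a lower bound $d$ on the degrees of freedom for error. To first order as $x\to\infty$, the answer is
\begin{equation}\label{eq:Fd}
F_d(x)=\Pp\big(V_d<1,\ d\,\kappa(V_d)>x\big),\qquad V_d\sim\chi^2_d/d,\qquad \kappa(v)=v-1-\log v .
\end{equation}
The argument has three parts:
\begin{enumerate}
\item {\bf A change of measure} replaces the maximization over $\lambda$ by the selection of one value $\Lambda$, which depends on the data through a single weighted average.
\item {\bf A geometric bound} controls the length of the normalized score vector at every $\lambda$, with the best constant.
\item {\bf An analysis of the selection effect} shows that evaluating the score at $\Lambda$, rather than at a fixed point, costs nothing to first order.
\end{enumerate}

Three consequences give a sense of the result.
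\begin{itemize}
\item The usual $5\%$ threshold is $x=2.706$. There $F_d(x)$ is about $0.13$, $0.10$ and $0.07$ for $d=1,2$ and $10$, and actual designs come arbitrarily close to these sizes.
\item The threshold $2\log(1/\alpha)$ gives a level $\alpha$ test for every design.
\item When $\sigma^2$ is known, no design has a null tail larger than the nominal one by more than a factor $1+O(x^{-1/2})$.
\end{itemize}

Section~\ref{sec:related} surveys earlier work and Section~\ref{sec:main} states the main theorem. Section~\ref{sec:select} carries out the change of measure. Sections~\ref{sec:many} and~\ref{sec:few} treat large and bounded $d$, with the longer estimates deferred to Appendices~A and~B. Section~\ref{sec:use} gives the consequences for tests and confidence sets, and Section~\ref{sec:disc} says what remains open.

\section{Related work}
\label{sec:related}
The mixture limit for a parameter on the boundary goes back to \citet{Chernoff} and \citet{SelfLiang}, and was applied to mixed models by \citet{StramLee}. Simulations often find it conservative; see \citet{PinheiroBates}. \citet{CR} showed that it need not be the correct limit without replication. They also gave a spectral representation of the null distribution, from which one can simulate for any given design. That representation is our starting point. We know of no earlier determination of its worst case over designs.

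Finite sample guarantees that do not depend on the design are available from the split likelihood ratio test of \citet{WRB}, which \citet{ZEM} develop for variance components. That test estimates the alternative on one part of the data and evaluates it on another. Part (a) of our theorem shows that in model~\eqref{eq:model} the same threshold is valid for the fully maximized restricted likelihood ratio. The closest inequality of this form that we know is due to \citet{MSW}, who prove it for a product of e-values optimized over a betting fraction. When the eigenvalues are equal and $\sigma^2$ is known, the model is a gamma exponential family, for which Gaussian tail comparisons are given by \citet{Harremoes}.

Our tools are classical. Bounding a maximized statistic by its upcrossings follows \citet{Davies}, and changing measure to the alternative follows \citet{Woodroofe} and \citet{SiegmundYakir}. We use the method of \citet{Stein} together with integration by parts, as in \citet{NourdinPeccati}. We also need a maximal inequality of \citet{NewmanWright}.

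\section{The statistic and its worst case}
\label{sec:main}
Let $n$ be the dimension of the orthogonal complement of the column space of $X$. Choose an orthonormal basis $Q$ of this complement with $Q^\top KQ=\mathrm{diag}(\mu_1,\dots,\mu_n)$, where $0\le\mu_1\le\dots\le\mu_n$. We call $\mu$ the \emph{design}; every such vector occurs for some $K$. The variables $q_s=(Q^\top y)_s^2/\sigma^2$ are independent, with $q_s\sim(1+\lambda\mu_s)\chi_1^2$. Maximizing over $\sigma^2$ gives
\begin{equation}\label{eq:ell}
R=\sup_{\lambda\ge0}\ell(\lambda;q),\qquad
\ell(\lambda;q)=n\log\frac{\sum_s q_s}{\sum_s q_s/(1+\lambda\mu_s)}-\sum_s\log(1+\lambda\mu_s).
\end{equation}
Integrating out the radius shows that $e^{\ell(\lambda;q)/2}$ is the density of the direction of $Q^\top y$ under $\lambda$, relative to its null law. If $\sigma^2$ is known, we use instead
\begin{equation}\label{eq:known}
\ell(\lambda;q)=\sum_s\Big\{\frac{\lambda\mu_s}{1+\lambda\mu_s}\,q_s-\log(1+\lambda\mu_s)\Big\}.
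\end{equation}

For an integer $d\ge1$, let $p_d(x)$ be the supremum of the null probability $\Pp(R>x)$ for~\eqref{eq:ell}, over all $n\ge d$ and all designs with $\mu_1=\dots=\mu_d$. The multiplicity of the eigenvalue zero is the number of degrees of freedom for error, so this class contains every design with at least $d$ of them. For $d=1$ there is no restriction. Let $p_\infty(x)$ be the supremum over all designs for~\eqref{eq:known}, and put
\[
F_\infty(x)=1-\Phi(\sqrt x)=\tfrac12\Pp(\chi_1^2>x).
\]
The central limit theorem gives $F_d(x)\to F_\infty(x)$ as $d\to\infty$. Throughout, $C$ denotes an absolute constant whose value may change.

\begin{theorem}\label{thm:main}
Let $x>0$ and $d\in\{1,2,\dots,\infty\}$.
\begin{enumerate}
\item[(a)] $F_d(x)\le p_d(x)\le e^{-x/2}$.
\item[(b)] $p_d(x)\le\big(1+C/\sqrt{\min(x,d)}\big)\,F_d(x)$.
\item[(c)] $\displaystyle\lim_{x\to\infty}\ \sup_{1\le d\le\infty}\frac{p_d(x)}{F_d(x)}=1$.
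\end{enumerate}
\end{theorem}

\subsection{The lower bound and two reductions}
Take $d$ eigenvalues equal to $0$ and the others equal to $1$, and let $V_d=(q_1+\dots+q_d)/d$. As $n\to\infty$ under the null,
\[
\ell(\lambda;q)=d\log(1+\lambda)-n\log\Big(1+\frac{\lambda dV_d}{\sum_s q_s}\Big)\longrightarrow d\{\log(1+\lambda)-\lambda V_d\}
\]
almost surely, for all $\lambda$. If $V_d<1$, the limit equals $d\kappa(V_d)$ at $1+\lambda=1/V_d$. Fatou's lemma gives $p_d\ge F_d$. For known variance, take all eigenvalues equal to $1$. Then $R=n\kappa(\bar q)\mathbf 1\{\bar q>1\}$, and the central limit theorem gives $p_\infty\ge F_\infty$.

For the upper bounds we may assume that $d$ is finite. Indeed, if we append $d$ zero eigenvalues to a fixed design, then~\eqref{eq:ell} converges almost surely to~\eqref{eq:known} as $d\to\infty$. Hence $p_\infty(x)\le\liminf_d p_d(x)$.

We may also assume that $\mu_1=0$. The function~\eqref{eq:ell} is unchanged when all the variances $1+\lambda\mu_s$ are multiplied by a constant, and they are proportional to $1+\tilde\lambda(\mu_s-\mu_1)$ with $\tilde\lambda=\lambda/(1+\lambda\mu_1)$. So subtracting $\mu_1$ from the design cannot decrease $R$. Since $R=0$ for the zero design, from Section~\ref{sec:select} to the end of the proof we take
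\[
\mu_1=\dots=\mu_d=0<\mu_n .
\]

\subsection{The size of $F_d$}
Let $v\in(0,1)$ solve $d\kappa(v)=x$, and set
\[
\rho=\frac1{\sqrt d\,(1-v)},\qquad c_d=\frac{(d/2)^{d/2}e^{-d/2}}{\Gamma(d/2+1)} .
\]
Stirling's formula gives $e^{-1/(6d)}\le c_d\sqrt{\pi d}\le1$.

\begin{lemma}\label{lem:F}
We have $\E(1-V_d)_+=c_d$ and
\[
\frac{c_d}{1-v}\,\max\{1-v,\ 1-2\rho^2\}\ \le\ e^{x/2}F_d(x)\ \le\ \frac{c_d}{1-v}.
\]
\end{lemma}
\begin{proof}
The density of $V_d$ is $(d/2)\,c_d\,z^{-1}e^{-d\kappa(z)/2}$. Since $\kappa'(z)=(z-1)/z$, the first claim follows by integration. Substituting $z=ve^{-t}$ gives
\[
e^{x/2}F_d(x)=\frac d2\,c_d\int_0^\infty\exp\Big[-\frac d2\{t-v(1-e^{-t})\}\Big]dt .
\]
The expression in braces is at least $(1-v)t$. It is at most $t$, and also at most $(1-v)t+t^2/2$. Integrate these three bounds, using $e^{-dt^2/4}\ge1-dt^2/4$ for the last.
\end{proof}

\section{Accounting for the selection of $\lambda$}
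\label{sec:select}
Fix $x>0$. Let $W_1,\dots,W_n$ be independent $\chi_1^2$ variables with average $\bar W$, and put
\[
Y_s=W_s/\bar W,\qquad T=\frac1n\sum_s\mu_sY_s .
\]
The vector $Y$ is exchangeable, sums to $n$, and is independent of $\bar W$. We couple all the models by $q_s(b)=(1+b\mu_s)W_s$, and write $L(a,b)=\ell(a;q(b))$.

The function $L(a,b)$ is nondecreasing in $b$. To see this, note that it is a decreasing function of the mean of $1/(1+a\mu_s)$ under the weights $W_s+b\mu_sW_s$. By Chebyshev's association inequality, the mean under the weights $\mu_sW_s$ is no larger than that under the weights $W_s$.

Define the deterministic functions
\[
H(\lambda)=e^{-x/n}\prod_s(1+\lambda\mu_s)^{-1/n},\qquad u_s=\frac1{H(1+\lambda\mu_s)},\qquad
\Delta=\sum_s(u_s-1),\qquad\gamma_s=\frac{u_s-1}\Delta .
\]
Then $\sum_s\log u_s=x$ and $\sum_s\gamma_s=1$. In particular
\begin{equation}\label{eq:Delta}
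\Delta=x+\sum_s\kappa(u_s)\ge x .
\end{equation}
The $u_s$ are nonincreasing in $s$, and $u_1=\dots=u_d>1$. Writing $\bar u$ for their average, we have
\begin{equation}\label{eq:H}
\lambda\frac{d}{d\lambda}\log H=H\bar u-1 .
\end{equation}

On the diagonal,
\[
L(\lambda,\lambda)=x+n\log\{H(1+\lambda T)\}.
\]
This exceeds $x$ exactly when $T>t(\lambda):=(1/H-1)/\lambda$. By~\eqref{eq:H},
\begin{equation}\label{eq:t}
-n\lambda\frac{d}{d\lambda}\log t=\frac{H\Delta}{1-H}\ge H\Delta>0 .
\end{equation}
The function $t$ decreases from $\infty$ to $0$, the latter because $\mu_1=0$. So there is a unique $\Lambda\in(0,\infty)$ with $t(\Lambda)=T$, and it is a smooth function of $W\in(0,\infty)^n$. Differentiation gives, at $\lambda=\Lambda$,
\begin{equation}\label{eq:slopes}
\lambda\frac{d}{d\lambda}L(\lambda,\lambda)=H\Delta,\qquad
\lambda\frac{\partial L}{\partial a}(\lambda,\lambda)=H\Delta Z,\qquad
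Z:=\sum_s\gamma_s(\Lambda)(1-Y_s).
\end{equation}
Thus $Z$ is a normalized score at the selected point. At that point $\sum_sY_s/u_s=nH(1+\Lambda T)=n$, so $\sum_sY_s\gamma_s/u_s=0$ and
\begin{equation}\label{eq:key}
1-Z=\sum_sY_s\gamma_s=\sum_sY_s\gamma_s\Big(1-\frac1{u_s}\Big)=\sum_sY_s\gamma_s^2\,\frac{\Delta}{u_s}.
\end{equation}
The last two sums agree term by term, and their terms are nonnegative. In particular $Z\le1$.

\begin{lemma}\label{lem:cross}
Under the null, $\Pp(R>x)\le e^{-x/2}\,\E Z_+$.
\end{lemma}
\begin{proof}
Let $\Theta$ be uniform on $(0,1)$ and independent of $W$. For $\eta>0$ put $\lambda_{-1}=0$ and $\lambda_j=(j+\Theta)\eta$ for $j\ge0$. The function $L(\cdot,0)$ is continuous and vanishes at $0$. If $R>x$, it therefore exceeds $x$ at some grid point for all small $\eta$. By Fatou's lemma,
\[
\Pp(R>x)\le\liminf_{\eta\to0}\sum_{j\ge0}\Pp\{L(\lambda_{j-1},0)\le x<L(\lambda_j,0)\}.
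\]
Given $\Theta$, the $j$th event depends only on the direction of $Q^\top y$. On it, the density ratio of $\lambda_j$ to $0$ exceeds $e^{x/2}$. Its probability is thus at most $e^{-x/2}\Pp(A_j)$, where
\[
A_j=\{L(\lambda_{j-1},\lambda_j)\le x<L(\lambda_j,\lambda_j)\}.
\]
Monotonicity in the second argument shows that $A_j$ forces $\lambda_{j-1}\le\Lambda<\lambda_j$. Hence the $A_j$ are disjoint.

Condition on $W$ and take $\eta<\Lambda$. For the one possible index $j$, the variable $\tilde\Theta=(\lambda_j-\Lambda)/\eta$ is uniform on $(0,1)$. By~\eqref{eq:slopes},
\[
L(\lambda_j-\eta,\lambda_j)=x+\frac{\eta H\Delta}{\Lambda}(\tilde\Theta-Z)+o(\eta),
\]
uniformly in $\tilde\Theta$. So $\Pp(\bigcup_jA_j\mid W)\to Z_+$, and bounded convergence finishes the proof.
\end{proof}

Since $Z\le1$, this completes the proof of Theorem~\ref{thm:main}(a).

\section{Many degrees of freedom for error}
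\label{sec:many}
Put $\epsilon=1/\min(x,d)$, and let
\[
N=\sum_s\gamma_s^2,\qquad \nu=\sum_s(\gamma_s-1/n)^2=N-1/n .
\]
If $\Lambda$ were fixed and $\epsilon$ small, $Z$ would be close to a centered normal variable with variance $2\nu$. We first bound this variance and then control the dependence of $\Lambda$ on the data.

\subsection{The length of the score}
\begin{lemma}\label{lem:geom}
For every $\lambda$,
\[
N\le\rho^2,\qquad \frac\epsilon2\le\rho^2\le4\epsilon,\qquad
\max\Big\{|\gamma_s|,\ \Big|\gamma_s-\frac1n\Big|,\ \frac{u_s}\Delta\Big\}\le2\epsilon .
\]
\end{lemma}
\begin{proof}
The function
\begin{equation}\label{eq:ratio}
\frac{\kappa(u)}{(u-1)^2}=\int_0^1\frac{z\,dz}{1+z(u-1)}
\end{equation}
is strictly decreasing and equals $1/2$ at $u=1$. Let $m=\sum_s\kappa(u_s)/\kappa(u_1)$, so that $m\ge d$. Then $\sum_s(u_s-1)^2\le m(u_1-1)^2$. Choose $w\in[v,1)$ with $m\kappa(w)=x$. The inequality $\kappa(u_1w)\ge0$ rearranges to $\kappa(u_1)+\kappa(w)\ge(u_1-1)(1-w)$. By~\eqref{eq:Delta}, $\Delta\ge m(u_1-1)(1-w)$, and so
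\[
N\le\frac1{m(1-w)^2}=\frac{\kappa(w)}{x(1-w)^2}\le\frac{\kappa(v)}{x(1-v)^2}=\rho^2 .
\]

The definition gives $\rho^2\ge1/d$, and~\eqref{eq:ratio} gives $\rho^2\ge1/(2x)$. If $v\le1/2$ then $\rho^2\le4/d$. If $v>1/2$ then~\eqref{eq:ratio} gives $\rho^2\le1/x$.

Finally, each of the three quantities in the maximum is at most $u_1/\Delta$, and
\[
\Delta\ge x+d\kappa(u_1)\ge(u_1-\log u_1)/\epsilon\ge u_1/(2\epsilon).\qedhere
\]
\end{proof}

\subsection{An integration by parts formula}
Introduce the clock $\tau(\lambda)$ with $d\tau=H\Delta\,d\lambda/\lambda$, and let a dot denote $d/d\tau$. From~\eqref{eq:H},
\begin{equation}\label{eq:ode}
\dot u_s=u_s\Big(\gamma_s-\frac1n\Big),\qquad\dot\Delta=\nu\Delta,\qquad
\dot\gamma_s=\frac{u_s}\Delta\Big(\gamma_s-\frac1n\Big)-\nu\gamma_s .
\end{equation}
For a curve $g(\lambda)\in\mathbb R^n$ define the following, with everything evaluated at $\Lambda$:
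\[
S(g)=\sum_sg_s(1-Y_s),\qquad B(g)=\sum_sY_sg_s\Big(1-\frac1{u_s}\Big),
\]
\[
G(g)=2\Big\{\sum_sY_sg_s^2-\frac1n\Big(\sum_sY_sg_s\Big)^2-B(g)S(\dot g)\Big\}.
\]
Thus $Z=S(\gamma)$. We write $\gamma^2$ for the curve with entries $\gamma_s^2$.

\begin{lemma}\label{lem:ibp}
For $g=\gamma$ or $g=\gamma^2$, and every continuously differentiable $f$,
\[
\E\big[S(g)f(S(g))\big]=\E\big[G(g)f'(S(g))\big]-2\,\E\big[B(\dot g)f(S(g))\big].
\]
\end{lemma}
\begin{proof}
Let $D_s=W_s\,\partial/\partial W_s$. Then $D_sY_j=Y_j(\mathbf 1\{j=s\}-Y_s/n)$. With $\lambda$ held fixed,
\[
D_sL(\lambda,\lambda)=\frac{\lambda Y_s(\mu_s-T)}{1+\lambda T},
\]
which equals $Y_s(1/u_s-1)$ at $\Lambda$. By~\eqref{eq:slopes} and implicit differentiation,
\[
D_s\,\tau(\Lambda)=Y_s(1-1/u_s).
\]
This is bounded by $n$ in absolute value, because $\sum_sY_s=\sum_sY_s/u_s=n$.

Suppose $J$ is a $C^1$ function of $Y$, with $J$ and $D_sJ$ bounded. Integration by parts against the $\chi_1^2$ density, and the independence of $Y$ and $\bar W$, give
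\[
2\,\E[D_sJ]=\E[(W_s-1)J]=-\E[(1-Y_s)J].
\]
By Lemma~\ref{lem:geom} and~\eqref{eq:ode}, this applies to $J=g_s(\Lambda)f(S(g))$. Sum over $s$, and use $\sum_sD_sg_s(\Lambda)=B(\dot g)$ and $\sum_sg_sD_sS(g)=-G(g)/2$.
\end{proof}

The terms containing $B$ are the ones created by selection. The next lemma, proved in Appendix~A, shows that they are of smaller order than the variance bound $2\rho^2$.

\begin{lemma}\label{lem:moments}
There is an absolute $\epsilon_0\in(0,1/16]$ such that, for $\epsilon\le\epsilon_0$,
\[
\E|G(\gamma)-2\nu(\Lambda)|+\E|B(\dot\gamma)|\le C\epsilon^{3/2}.
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}(b)}
Let $\phi$ be the standard normal density. Put $f_0(z)=\phi(0)\Phi(z)/\phi(z)$ for $z\le0$, and $f_0(z)=1-f_0(-z)$ for $z>0$. This function is $C^1$ and solves
\[
zf_0(z)-f_0'(z)=z_+-\phi(0).
\]
Mills' inequality gives $0\le f_0'\le\phi(0)$, and hence $0\le f_0\le1$.

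Suppose $\epsilon\le\epsilon_0$. Let $r=\sqrt2\rho$ and $f(z)=f_0(z/r)$. Lemma~\ref{lem:ibp} gives
\[
\E Z_+-\frac{\rho}{\sqrt\pi}=\E\big[(G(\gamma)-r^2)f'(Z)\big]-2\,\E\big[B(\dot\gamma)f(Z)\big].
\]
Since $2\nu\le r^2$ and $f'\ge0$, Lemmas~\ref{lem:geom} and~\ref{lem:moments} bound the right side by
\[
C\epsilon^{3/2}/r+C\epsilon^{3/2}\le C\rho\sqrt\epsilon .
\]
Lemmas~\ref{lem:F} and~\ref{lem:cross} now yield
\[
\frac{p_d(x)}{F_d(x)}\le\frac{(1+C\sqrt\epsilon)\,e^{\epsilon/6}}{1-8\epsilon}\le1+C\sqrt\epsilon .
\]

If $\epsilon>\epsilon_0$, it is enough to bound the ratio by a constant. When $d<1/\epsilon_0$, it is at most $1/c_d$ by part (a) and Lemma~\ref{lem:F}. When $x<1/\epsilon_0$, it is at most $1/\inf_dF_d(1/\epsilon_0)$, which is finite because $F_d\to F_\infty$. \qed

\section{Few degrees of freedom for error}
\label{sec:few}
For fixed $d$ the score need not be approximately normal, since it can be carried by a few of the smallest eigenvalues. These coordinates have almost no influence on $T$, and they remain exchangeable after we condition on the others. Appendix~B uses this to prove the following bound.

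\begin{lemma}\label{lem:few}
For fixed $d$, $\ \limsup_{x\to\infty}\sup_{n,\mu}\E Z_+\le\E(1-V_d)_+$.
\end{lemma}

By Lemmas~\ref{lem:F}, \ref{lem:cross} and~\ref{lem:few}, $p_d(x)/F_d(x)\to1$ for each fixed $d$. Part (b) bounds the ratio by $1+C/\sqrt{d_0}$ whenever $d\ge d_0$ and $x\ge d_0$. Letting $x\to\infty$ and then $d_0\to\infty$ proves Theorem~\ref{thm:main}(c). \qed

\section{Calibration and confidence sets}
\label{sec:use}
\begin{corollary}
For fixed finite $d$, $p_d(x)\sim c_d\,e^{-x/2}$ as $x\to\infty$. In particular, the worst case over all designs satisfies
\[
p_1(x)\sim\sqrt{\frac{2}{\pi e}}\;e^{-x/2}.
\]
If $d=d(x)\in\{1,2,\dots,\infty\}$, then $p_d(x)\sim\frac12\Pp(\chi_1^2>x)$ if and only if $d/x\to\infty$.
\end{corollary}
\begin{proof}
For fixed $d$ we have $v\to0$, so the first claim follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:F}. It also shows that $p_d/F_\infty\to\infty$ along any sequence with $d$ bounded. If $d\to\infty$ through finite values, the same results give
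\[
\frac{p_d(x)}{F_\infty(x)}\sim\rho\sqrt{2x}=\frac{\sqrt{2\kappa(v)}}{1-v}.
\]
By~\eqref{eq:ratio}, this tends to $1$ exactly when $v\to1$, that is, when $x/d\to0$. The case $d=\infty$ is part of the theorem.
\end{proof}

The same bounds apply when the true variance ratio is not zero.

\begin{corollary}
Let $\sigma^2$ be unknown and $\mu_1=\dots=\mu_d$. For every true value $\lambda_0\ge0$, the set $\{\lambda\ge0:R-\ell(\lambda;q)\le x\}$ fails to contain $\lambda_0$ with probability at most
\[
p_d(x)+p_1(x)\le2e^{-x/2}.
\]
\end{corollary}
\begin{proof}
The difference $\ell(\lambda;q)-\ell(\lambda_0;q)$ has the form~\eqref{eq:ell}, with null data $q_s/(1+\lambda_0\mu_s)$ and alternative variances $(1+\lambda\mu_s)/(1+\lambda_0\mu_s)$. For $\lambda\ge\lambda_0$ and for $0<\lambda\le\lambda_0$, respectively, these variances equal
\[
1+(\lambda-\lambda_0)\frac{\mu_s}{1+\lambda_0\mu_s}
\qquad\text{and}\qquad
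\frac\lambda{\lambda_0}\Big(1+\frac{\lambda_0-\lambda}{\lambda}\cdot\frac1{1+\lambda_0\mu_s}\Big).
\]
A common factor has no effect. So the two one-sided suprema are null statistics for the designs with entries $\mu_s/(1+\lambda_0\mu_s)$ and $1/(1+\lambda_0\mu_s)$. The point $\lambda=0$ is covered by continuity. A union bound completes the proof.
\end{proof}

\section{Discussion}
\label{sec:disc}
To first order in the tail, the least favorable designs have only two distinct eigenvalues, with as few degrees of freedom for error as are allowed. An uneven spectrum or a multimodal likelihood does no further harm at that order. The failure of the usual mixture in the far tail comes from estimating $\sigma^2$.

We have not proved that $p_d(x)=F_d(x)$ for finite $x$. For $d=\infty$, this equality would say that the usual calibration is exactly conservative for every design with known error variance. We have also not computed the constant in Theorem~\ref{thm:main}(b), so at conventional levels our explicit guarantee is the bound $e^{-x/2}$. Models with several variance components are not covered, because Lemma~\ref{lem:cross} relies on a one-dimensional path of alternatives.

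\section*{Appendix A: \textit{Proof of Lemma~\ref{lem:moments}}}
All curves are evaluated at $\Lambda$. Put $M=\sum_sY_s\gamma_s^2$ and $\omega=S(\gamma^2)=N-M$. We have $1/n\le\epsilon$ and $1/\Delta\le\epsilon$. By~\eqref{eq:key} and Lemma~\ref{lem:geom},
\begin{equation}\label{eq:crude}
B(\gamma)=1-Z,\qquad 0\le M\le2\epsilon(1-Z),\qquad|\omega|\le C\epsilon(1+|Z|).
\end{equation}
Now use~\eqref{eq:ode}, together with $u_s/\Delta=\gamma_s+1/\Delta$ and $\sum_s(1-Y_s)=0$. This gives
\begin{align*}
B(\dot\gamma)&=\sum_sY_s\gamma_s\Big(\gamma_s-\frac1n\Big)-\nu(1-Z)=NZ-\omega,\\
S(\dot\gamma)&=\omega+\Big(\frac1\Delta-N\Big)Z,\\
G(\gamma)&=2\Big\{N-\omega-\frac{(1-Z)^2}n-(1-Z)S(\dot\gamma)\Big\}.
\end{align*}
Bounding $|Z\omega|$ by~\eqref{eq:crude}, we obtain
\begin{equation}\label{eq:err}
|G(\gamma)-2\nu|+|B(\dot\gamma)|\le C\big(|\omega|+\epsilon|Z|+\epsilon Z^2\big).
\end{equation}

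Apply Lemma~\ref{lem:ibp} with $g=\gamma$ and $f(z)=z$. By~\eqref{eq:crude} and~\eqref{eq:err}, $\E Z^2\le C\epsilon(1+\E Z^2)$. For each design $Z$ is bounded, so for a small enough $\epsilon_0$,
\begin{equation}\label{eq:Z2}
\E Z^2\le C\epsilon .
\end{equation}

Next take $g=\gamma^2$, so that $\dot g_s=2\gamma_s\dot\gamma_s$. Lemma~\ref{lem:geom} and~\eqref{eq:ode} give
\[
|\dot\gamma_s|\le12\epsilon^2,\qquad|\dot g_s|\le C\epsilon(\gamma_s^2+n^{-2}).
\]
The terms $Y_s\gamma_s(1-1/u_s)$ are nonnegative and sum to $1-Z$. Therefore
\[
|B(g)|\le2\epsilon(1-Z),\qquad|B(\dot g)|\le24\epsilon^2(1-Z).
\]
Also
\[
\sum_sY_sg_s^2\le4\epsilon^2M,\qquad|S(\dot g)|\le C\epsilon(N+M+2/n)\le C\epsilon^2(1+|Z|).
\]
Lemma~\ref{lem:ibp} with $f(z)=z$, and~\eqref{eq:crude}, now give
\[
\E\omega^2=\E[G(g)-2B(\dot g)\omega]\le C\epsilon^3(1+\E Z^2)\le C\epsilon^3 .
\]
Insert this and~\eqref{eq:Z2} into~\eqref{eq:err}. \qed

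\section*{Appendix B: \textit{Proof of Lemma~\ref{lem:few}}}
Take a sequence of designs with $x\to\infty$ along which $\E Z_+$ tends to the upper limit in question. Passing to a subsequence, we may assume that $n$ is constant or that $n\to\infty$. Since $Z_+\le1$, approximations in probability suffice. Fix $\theta\in(0,1/2)$, and put
\[
Z_k=\sum_{s\le k}\frac{u_s(\Lambda)}{\Delta(\Lambda)}(1-Y_s).
\]

\subsection*{Step 1: finitely many coordinates carry the score}
We claim that there is a fixed $k\ge d$ with $\limsup\Pp(|Z-Z_k|>\theta)\le\theta$. If $n$ is constant, then $Z=Z_n$. So suppose $n\to\infty$.

Let $j_0=\lceil n/2\rceil$, and put
\[
w_s=\frac{u_s}{u_{j_0}}=\frac{1+\lambda\mu_{j_0}}{1+\lambda\mu_s},\qquad
\tilde\Delta=\frac\Delta{u_{j_0}}=\sum_sw_s-ne^{-x/n}\prod_sw_s^{1/n}.
\]
Then $Z=\sum_s(w_s-1)(1-Y_s)/\tilde\Delta$ at $\Lambda$. The number $1$ is a median of the $w_s$, so their average is at least $1/2$. By the inequality of the arithmetic and geometric means,
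\[
\tilde\Delta\ge m:=\tfrac n2(1-e^{-x/n})\to\infty .
\]
Apply the same inequality to the $\sqrt{w_s}$, and recall that a mean and a median differ by at most one standard deviation. This gives
\[
\tilde\Delta\ge\sum_sw_s-\frac1n\Big(\sum_s\sqrt{w_s}\Big)^2\ge\frac12\sum_s(\sqrt{w_s}-1)^2 .
\]
Split $w_s-1=a_s+b_s$, with $a_s=\min(w_s,4)-1$ and $b_s=(w_s-4)_+$. Since $a_s^2\le9(\sqrt{w_s}-1)^2$ and $b_s\le2(\sqrt{w_s}-1)^2$,
\[
A(\lambda):=\sum_sa_s^2\le18\tilde\Delta,\qquad\sum_sb_s\le4\tilde\Delta .
\]
With $\xi_s=1-W_s$ we have $1-Y_s=(\xi_s-\bar\xi)/\bar W$, and $\bar W\to1$ in probability.

For the terms $a_s$ we use the following inequality of \citet{NewmanWright}. If $U_1,\dots,U_l$ are the partial sums of associated, centered, square integrable variables, then $\E(\max_jU_j)^2\le\mathrm{Var}(U_l)$.

Each $a_s(\lambda)$ has a fixed sign, and its absolute value is nondecreasing from $0$. Along any finite grid of $\lambda$ values, the increments of $\sum_sa_s\xi_s$ are therefore nonnegative combinations of fixed independent variables $\pm\xi_s$. Hence they are associated, as are their negatives. Refining the grid, and using $|\sum_sa_s|\le\sqrt{nA}$, we get
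\[
\E\sup_{\lambda:A(\lambda)\le z}\Big|\sum_sa_s(\xi_s-\bar\xi)\Big|\le C\sqrt z .
\]
Now $1/\tilde\Delta\le\int_m^\infty\mathbf 1\{A\le18z\}\,z^{-2}dz$. It follows that
\[
\E\sup_\lambda\frac{|\sum_sa_s(\xi_s-\bar\xi)|}{\tilde\Delta}\le\frac C{\sqrt m}\to0 .
\]

The coefficients $b_s/\tilde\Delta$ are nonincreasing in $s$ and sum to at most $4$. Summation by parts gives, for every $\lambda$,
\[
\Big|\sum_{s>k}\frac{b_s}{\tilde\Delta}(1-Y_s)\Big|\le4\max_{k<j\le n}\Big|\frac1j\sum_{k<s\le j}(1-Y_s)\Big|
\le\frac4{\bar W}\Big(|\bar\xi|+2\sup_{j\ge k}\Big|\frac1j\sum_{s\le j}\xi_s\Big|\Big),
\]
where we extend $\xi$ to an infinite independent sequence. By the strong law, we can fix $k\ge d$ so that this exceeds $\theta/2$ with probability at most $\theta$ for all large $n$. Finally, $Z_k$ differs from $\sum_{s\le k}b_s(1-Y_s)/\tilde\Delta$ by at most $4\sum_{s\le k}|1-Y_s|/m$, which tends to $0$ in probability. This proves the claim.

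\subsection*{Step 2: only small eigenvalues matter}
Let $\bar\mu=n^{-1}\sum_s\mu_s=\E T$ and
\[
I=\{s\le k:\mu_s\le\bar\mu/\sqrt x\}=\{1,\dots,k_0\},\qquad d\le k_0\le k .
\]
For $k_0<s\le k$,
\[
u_s(\Lambda)=\frac{1+\Lambda T}{1+\Lambda\mu_s}\le1+\frac{\sqrt x\,T}{\bar\mu},
\]
while $\Delta\ge x$. Hence $Z_k-Z_{k_0}\to0$ in probability.

\subsection*{Step 3: these coordinates barely affect the selection}
Let $\mathcal F$ be generated by $(Y_s)_{s\notin I}$, and let $T_0=n^{-1}\sum_{s\notin I}\mu_sY_s$. For $x\ge4$ we have $\E T_0\ge\bar\mu/2$. Since $W_1=Y_1\bar W$ with independent factors, two applications of Jensen's inequality give
\[
\E\big[(T_0/\E T_0)^{-1/4}\big]\le\E Y_1^{-1/4}\le\E W_1^{-1/4}<\infty .
\]
So $\bar\mu/T_0$ is bounded in probability, and
\[
0\le n\log\frac T{T_0}\le\frac{\bar\mu}{\sqrt x\,T_0}\sum_{s\in I}Y_s\longrightarrow0\quad\text{in probability.}
\]

Define the $\mathcal F$-measurable variables $\Lambda_1$ and $h_s$ by
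\[
t(\Lambda_1)=e^{\theta/n}T_0,\qquad h_s=u_s(\Lambda_1)/\Delta(\Lambda_1)\quad(s\in I).
\]
With probability tending to one, $T_0\le T\le e^{\theta/n}T_0$. On that event~\eqref{eq:t} gives $0\le\tau(\Lambda)-\tau(\Lambda_1)\le\theta$. By~\eqref{eq:ode} and Lemma~\ref{lem:geom}, the $\tau$-derivative of $\log(u_s/\Delta)$ is $\gamma_s-1/n-\nu$, of absolute value at most $6$. Therefore, on the same event,
\begin{equation}\label{eq:frozen}
(Z_{k_0})_+\le\Big(\sum_{s\in I}h_s(1-Y_s)\Big)_++(e^{6\theta}-1)\sum_{s\in I}h_s|1-Y_s| .
\end{equation}

\subsection*{Step 4: exchangeability}
We have $\kappa(u)\ge(1-\theta)u+\log\theta$ for all $u>0$. So~\eqref{eq:Delta} gives $\sum_{s\in I}h_s\le1/(1-\theta)$ once $x\ge k\log(1/\theta)$.

The $h_s$ are nonincreasing and the first $d$ are equal. With $\bar Y_j=(Y_1+\dots+Y_j)/j$ and $h_{k_0+1}=0$,
\[
\sum_{s\in I}h_s(1-Y_s)=\sum_{j=d}^{k_0}j(h_j-h_{j+1})(1-\bar Y_j).
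\]
The coefficients on the right are nonnegative and sum to $\sum_{s\in I}h_s$. Given $\mathcal F$, the variables $(Y_s)_{s\in I}$ are exchangeable. Since $\bar Y_j$ is the average of the means over the subsets of $\{1,\dots,j\}$ of size $d$,
\[
\E[(1-\bar Y_j)_+\mid\mathcal F]\le\E[(1-\bar Y_d)_+\mid\mathcal F],\qquad d\le j\le k_0 .
\]
Also $\bar Y_d\bar W$ has the law of $V_d$, so Jensen's inequality gives $\E(1-\bar Y_d)_+\le\E(1-V_d)_+$. Conditional exchangeability and $\E|1-Y_1|\le2$ handle the last sum in~\eqref{eq:frozen}. Combining the four steps,
\[
\limsup\E Z_+\le\frac{\E(1-V_d)_++2(e^{6\theta}-1)}{1-\theta}+2\theta .
\]
Letting $\theta\to0$ completes the proof. \qed

\end{document}
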